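\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\title{Three periods determine a Hecke eigenform of level one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11F11, 11F80, 41A50}
\keywords{Periods of modular forms, coefficient fields, critical values, Chebyshev systems, Galois representations}

\begin{document}

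\begin{abstract}
We prove that a normalized Hecke eigenform of level one and given weight is determined by the two period ratios $r_2/r_0$ and $r_4/r_0$, and that these ratios generate its coefficient field. At any fixed level, a number of periods independent of the weight has the same properties. After a suitable fixed quadratic twist, a single ratio suffices in all weights $k\ge8$. We also give lower bounds for rational spans of periods with no hypothesis on the degree of the coefficient field. The proofs combine a comparison principle for Chebyshev systems, Shimura's period relations, and $2$-adic Galois representations.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{section_intro}

A \emph{newform} will mean a normalized cuspidal newform $f(z)=\sum_{x\ge1}a_f(x)e^{2\pi ixz}$ of even weight $k$ and trivial character. Its coefficient field is $K_f=\Q(a_f(x):x\ge1)$, and its periods are
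\begin{equation}\label{equation_period}
r_n(f)=\int_0^{i\infty}f(z)z^n\,dz=\frac{i^{n+1}n!}{(2\pi)^{n+1}}L(f,n+1),\qquad 0\le n\le k-2.
\end{equation}
If $f$ has level $N$ and root number $w_f$, the functional equation reads
\begin{equation}\label{equation_reflection}
r_{k-2-n}(f)=w_f(-1)^{k/2-1-n}N^{n+1-k/2}r_n(f).
\end{equation}
By the theorems of Manin \cite{manin} and Shimura \cite{shimura}, ratios of periods with indices of the same parity lie in $K_f$. We ask how many such ratios are needed to recover $f$ and $K_f$.

The corresponding linear question, for arbitrary cusp forms, has been studied at length. At level one, the periods of either parity determine a cusp form \cite{kohnenzagier}. Fukuhara \cite{fukuhara} selected a dual basis among them, and Lei, Ni, and Xue \cite{lnx} proved independence results for small families. Lam \cite{lam} and Wang \cite{wang} recently showed that any $\dim S_k(\SL_2(\Z))$ periods below the center form a dual basis. Wang's argument, based on Chebyshev systems, also gives rank bounds at higher level.

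Wang deduces two arithmetic consequences \cite[Section~3.7]{wang}. Let $e=[K_f:\Q]$, let $d$ be the dimension of an ambient space containing the conjugates of $f$, and let $\delta\ge0$ be the associated genus term. Then $m$ suitable periods of one parity span a rational space of dimension at least $\min\{e,e+m-d-\delta\}$, and their ratios generate $K_f$ when $m>d+\delta-e/2$. Since $e\le d$, the last condition requires $m>d/2$. At level one this means about $k/24$ periods or more, and when $d\ge k$ there are not enough periods to meet it.

Other results use central values of twists. Luo and Ramakrishnan \cite{luoramakrishnan} recover a newform and its coefficient field from infinite families of such values. Blomer, Burungale, Michel, and Min \cite{bbmm} generate Hecke fields using twists of sufficiently large prime-power conductor. The result closest to ours is due to Jin \cite[Theorem~2]{jin}. At level one, he shows that two ratios formed from the central values of three fixed quadratic twists determine $f$ and, suitably normalized, generate $K_f$. His proof uses half-integral weight forms modulo $2$.

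We show that a bounded number of untwisted periods is enough at every level. At level one the number is three.

\begin{theorem}\label{theorem_three}
Let $f$ and $g$ be newforms of level one and weight $k$. Let
\[
0\le n_1<n_2<n_3\le\max\{4,k/9\}
\]
have the same parity. The periods with these indices are nonzero, and
\[
\bigl(r_{n_1}(f):r_{n_2}(f):r_{n_3}(f)\bigr)=\bigl(r_{n_1}(g):r_{n_2}(g):r_{n_3}(g)\bigr)
\quad\Longrightarrow\quad f=g.
\]
Moreover,
\[
K_f=\Q\left(\frac{r_{n_2}(f)}{r_{n_1}(f)},\frac{r_{n_3}(f)}{r_{n_1}(f)}\right).
\]
\end{theorem}

The indices $0,2,4$ are allowed in every weight. At large level the period map has a large kernel, but newforms are still separated by boundedly many periods.

\begin{theorem}\label{theorem_level}
Let $N\ge1$, $q\ge2$, and $0<\varepsilon<1/2$. There is an integer $m=m(N,q,\varepsilon)$ with the following property. Let $k$ be any even weight, and let $n_1,\ldots,n_m$ be distinct indices of the same parity in $[(\frac12+\varepsilon)k,\,k-2]$.
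\begin{enumerate}
\item For any set of at most $q$ newforms $f$ of weight $k$ and levels dividing $N$, the vectors $(r_{n_1}(f),\ldots,r_{n_m}(f))$ are linearly independent over $\C$.
\item Every such newform satisfies $K_f=\Q\bigl(r_{n_j}(f)/r_{n_1}(f):2\le j\le m\bigr)$.
\item Every such newform satisfies
\[
\dim_{\Q}\Span_{\Q}\{r_{n_1}(f),\ldots,r_{n_m}(f)\}\ge\min\{[K_f:\Q],q\}.
\]
\end{enumerate}
\end{theorem}

For forms of a single level, \eqref{equation_reflection} allows any index to be replaced by its mirror image. For such forms the conclusions therefore hold for an arbitrary set of at least $\varepsilon k+2m+2$ indices of one parity.

With a twist we reach the smallest possible number of periods. For a Dirichlet character $\chi$, put $f_\chi(z)=\sum_{x\ge1}\chi(x)a_f(x)e^{2\pi ixz}$. For $k\ge8$, define
\begin{equation}\label{equation_ratio}
R_\chi(f)=\frac{r_{k-4}(f_\chi)}{r_{k-2}(f_\chi)}
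=-\frac{4\pi^2}{(k-2)(k-3)}\cdot\frac{L(f_\chi,k-3)}{L(f_\chi,k-1)}.
\end{equation}

\begin{theorem}\label{theorem_twist}
\leavevmode
\begin{enumerate}
\item For every $N\ge1$ there are disjoint finite sets of primes $\mathcal P$ and $\mathcal S$ with the following property. Let $\chi$ be a primitive quadratic character whose conductor is divisible by every prime in $\mathcal S$ and by no prime in $\mathcal P$. Then $f\mapsto R_\chi(f)$ is injective on the set of all newforms of levels dividing $N$ and weights $k\ge8$, and $K_f=\Q(R_\chi(f))$ for each of them.
\item Let $\chi$ be the quadratic character of conductor $3$. Then $f\mapsto R_\chi(f)$ is injective on the newforms of level one and any given weight, and $K_f=\Q(R_\chi(f))$ for each of them.
\end{enumerate}
\end{theorem}

The conditions in (1) hold for a positive proportion of quadratic characters, and they do not involve the weight.

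It is well known that critical values far from the center are close to the first terms of the Dirichlet series. This is the starting point of the work on zeros of period polynomials in \cite{cfi,jmos}. Our point is that the approximation can be turned into an exact statement. A relation between period ratios persists under Galois conjugation. Interpolation in a Chebyshev system converts it into an inequality between Fourier coefficients, valid in every complex embedding. Once enough terms of the Dirichlet series have been eliminated, the inequality forces an algebraic integer to vanish. This step does not depend on the level (Theorem~\ref{theorem_transfer} and Proposition~\ref{proposition_second}). The level enters only when we pass from finitely many coefficients to the form itself, for which we use $2$-adic representations.

Maeda's conjecture would imply that two untwisted periods suffice at level one. We do not prove this. Our method also gives no information from indices within $o(k)$ of the center.

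Section~\ref{section_chebyshev} proves the interpolation estimate. Section~\ref{section_galois} separates newforms by sets of coefficients that are independent of the weight. Section~\ref{section_periods} combines these results to prove the three theorems.

\section{Chebyshev systems and Dirichlet series}\label{section_chebyshev}

\subsection{Basic tools}

We use Descartes' rule of signs for exponential sums; see \cite[Chapter~3]{borweinerdelyi}.

\begin{lemma}\label{lemma_descartes}
Let $e_1<\cdots<e_m$ be real, and let $P(u)=\sum_jc_j\exp(-e_ju)$ have real coefficients, not all zero. The number of real zeros of $P$, counted with multiplicity, is at most the number of sign changes in $c_1,\ldots,c_m$. In particular, if $P$ has $m-1$ distinct real zeros, then they are simple, there are no others, and the $c_j$ are nonzero and alternate in sign.
\end{lemma}

Thus the functions $\exp(-e_ju)$ form a Chebyshev system, and interpolation at $m$ real nodes has a unique solution. Because the indices of our periods may vary with the weight, we need a bound for the interpolant that is uniform in the exponents. The next lemma is a form of the classical comparison principle for M\"untz systems \cite[Chapter~3]{borweinerdelyi}.

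\begin{lemma}\label{lemma_comparison}
Let $m\ge2$, $u_1<\cdots<u_m$, and $1\le\nu\le m$. For $\mathbf e=(e_1,\ldots,e_m)$ with $0\le e_1<\cdots<e_m$, let $P_{\mathbf e}$ be the linear combination of the functions $\exp(-e_ju)$ that equals $1$ at $u_\nu$ and $0$ at the other nodes. Then
\[
|P_{\mathbf e}(u)|\le\prod_{\mu\ne\nu}\frac{u-u_\mu}{|u_\nu-u_\mu|}\qquad(u>u_m).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma_descartes}, the zeros of $P_{\mathbf e}$ are exactly the nodes $u_\mu$ with $\mu\ne\nu$, and they are simple. Hence $P_{\mathbf e}$ has sign $s=(-1)^{m-\nu}$ on $(u_m,\infty)$. Its first term dominates as $u\to\infty$, so its $j$th coefficient has sign $s(-1)^{j-1}$.

Let $\mathbf e'$ be obtained by increasing one entry $e_j$, keeping the entries strictly ordered. The difference $P_{\mathbf e}-P_{\mathbf e'}$ involves $m+1$ exponents. The $j$th of these is $e_j$, and its coefficient is the $j$th coefficient of $P_{\mathbf e}$. The difference is therefore nonzero, and it vanishes at all $m$ nodes. By Lemma~\ref{lemma_descartes} its coefficients alternate, so the first has sign $s$. It has no zero beyond $u_m$, and consequently
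\[
0<sP_{\mathbf e'}(u)<sP_{\mathbf e}(u)\qquad(u>u_m).
\]

For $0<\theta<1$, we can pass from $\theta\mathbf e$ to $\mathbf e$ by increasing the nonzero entries one at a time, starting with the last. Thus $|P_{\mathbf e}(u)|\le|P_{\theta\mathbf e}(u)|$ for $u>u_m$. The divided differences of $z\mapsto\exp(-zu)$ at $\theta e_1,\ldots,\theta e_j$, for $1\le j\le m$, form a basis of the span of the functions $\exp(-\theta e_ju)$. As $\theta\to0$, they tend to $(-u)^{j-1}/(j-1)!$. The limiting interpolation matrix is nonsingular, so $P_{\theta\mathbf e}$ tends pointwise to the Lagrange polynomial $\prod_{\mu\ne\nu}(u-u_\mu)/(u_\nu-u_\mu)$.
\end{proof}

\subsection{Extracting a coefficient}

\begin{proposition}\label{proposition_extract}
Let $m\ge2$, let $t_1<\cdots<t_m$ be real, and let $1\le\nu\le m$. There are real numbers $c_{\nu,1},\ldots,c_{\nu,m}$ and a function $\Phi_\nu$ such that every Dirichlet series $B(t)=\sum_{x\ge1}b(x)x^{-t}$ converging absolutely at $t_1$ satisfies
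\begin{equation}\label{equation_extract}
\sum_{j=1}^mc_{\nu,j}B(t_j)=b(\nu)+\sum_{x>m}b(x)\Phi_\nu(x),
\end{equation}
and
\begin{equation}\label{equation_tail}
|\Phi_\nu(x)|\le\left(\frac\nu x\right)^{t_1}
\prod_{\substack{1\le\mu\le m\\ \mu\ne\nu}}\frac{\log(x/\mu)}{|\log(\nu/\mu)|}\qquad(x>m).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemma_comparison} with $u_\mu=\log\mu$ and $e_j=t_j-t_1$. Define $\Phi_\nu$ and the $c_{\nu,j}$ by
\[
\Phi_\nu(x)=(\nu/x)^{t_1}P_{\mathbf e}(\log x)=\sum_{j=1}^mc_{\nu,j}x^{-t_j}.
\]
This function equals $1$ at $\nu$, vanishes at the other integers in $[1,m]$, and satisfies \eqref{equation_tail}. The left side of \eqref{equation_extract} equals $\sum_{x\ge1}b(x)\Phi_\nu(x)$.
\end{proof}

\section{Separating newforms by finitely many coefficients}\label{section_galois}

Fix an embedding $\overline{\Q}\to\overline{\Q}_2$. Ramification at infinite places is always allowed. Let $G_N$ be the Galois group of the maximal extension of $\Q$ unramified outside $2N$. Deligne attaches to a newform $f$ of level dividing $N$ a representation $\rho_f:G_N\to\GL_2(\overline{\Q}_2)$. At a Frobenius element for $p\nmid2N$, it has trace $a_f(p)$ and determinant $p^{k-1}$. It is irreducible \cite{ribet}, and by strong multiplicity one distinct newforms give nonisomorphic representations.

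\subsection{Arbitrary level}

We adapt the argument by which Faltings \cite{faltings} recognizes a Galois representation from finitely many traces. The point to check is that the resulting field depends neither on the weights nor on the coefficient fields.

\begin{proposition}\label{proposition_primes}
For all $N,q\ge1$ there is a finite Galois extension $F/\Q$, unramified outside $2N$, with the following property. Let $\mathcal P$ be a finite set of primes not dividing $2N$ whose Frobenius classes cover $\Gal(F/\Q)$. Then for any set of at most $q$ newforms $f$, of arbitrary weights and of levels dividing $N$, the vectors $(a_f(p))_{p\in\mathcal P}$ are linearly independent.
\end{proposition}

\begin{proof}
As the weight varies, only finitely many systems $(a_f(p))_{p\nmid2N}$ occur in $\overline{\mathbb F}_2$ \cite{ashstevens}. Indeed, the symmetric powers modulo $2$ have filtrations by trivial modules for $\Gamma_1(4N)$ and its Hecke operators away from $2N$, so every system occurs in $H^1(\Gamma_1(4N),\overline{\mathbb F}_2)$. Hence there is a finite Galois extension $F_0/\Q$, unramified outside $2N$, over which the semisimplified reductions of all the $\rho_f$ are trivial.

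Let $F_{i+1}$ be the compositum of the quadratic extensions of $F_i$ unramified outside $2N$. By Kummer theory these fields are finite over $\Q$, and they are Galois. Write $H_i\subset G_N$ for the subgroup fixing $F_i$. We take $F=F_{4q}$.

Let $f_1,\ldots,f_h$ be distinct newforms, with $h\le q$. Realize their representations over the ring of integers $\mathcal O$ of a finite extension of $\Q_2$, with uniformizer $\varpi$. Let $A\subset M_2(\mathcal O)^h$ be the $\mathcal O$-algebra spanned by the image of $G_N$ under $(\rho_{f_1},\ldots,\rho_{f_h})$. It is free of rank at most $4q$. Put $\overline A=A/\varpi A$.

The image of $H_0$ in $\GL_2(\mathcal O)^h$ is a pro-$2$ group, so its image in $\overline A^\times$ is a finite $2$-group. This group acts faithfully on $\overline A$ by multiplication, and in a suitable basis it acts by upper unitriangular matrices. Filtering by superdiagonals gives a series of length less than $4q$ whose successive quotients are elementary abelian $2$-groups. By induction, $H_i$ maps into the $i$th term of this series. Thus $G_N\to\overline A^\times$ factors through $\Gal(F/\Q)$.

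It follows that the Frobenius elements at the places above $\mathcal P$ span $\overline A$. By Nakayama's lemma they span $A$. A relation $\sum_ic_ia_{f_i}(p)=0$ for all $p\in\mathcal P$, with $c_i\in\overline{\Q}_2$, therefore gives $\sum_ic_i\tr\rho_{f_i}=0$ on $G_N$. Characters of nonisomorphic irreducible representations are linearly independent, so every $c_i$ vanishes. The vectors have algebraic entries, so they are also independent over $\C$.
\end{proof}

\subsection{Level one}

For a newform of level one, Hatada \cite{hatada} proved the congruences of algebraic integers
\begin{equation}\label{equation_hatada}
a_f(2)\equiv0\pmod8,\qquad a_f(p)\equiv1+p\pmod8\quad(p\text{ odd}).
\end{equation}
The next statement follows quickly from these congruences and standard $2$-adic Hodge theory. Calegari and Talebizadeh Sardari \cite{calegarisardari} used a comparison of local and global representations in a similar spirit to study the equation $a_f(p)=0$.

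\begin{lemma}\label{lemma_two}
If $f$ and $g$ are newforms of level one and the same weight $k$, and $a_f(2)=a_g(2)$, then $f=g$.
\end{lemma}

\begin{proof}
By \eqref{equation_hatada}, the semisimplified reductions of $\rho_f$ and $\rho_g$ are trivial. The image $P$ of $G_1$ under $(\rho_f,\rho_g)$ is therefore a pro-$2$ group. A decomposition group at $2$ maps onto $P$. Otherwise its image would lie in an open subgroup of index two. That subgroup would define a quadratic field unramified outside $2$ in which $2$ splits, hence one unramified at every prime, which is impossible.

It now suffices to show that $\rho_f$ and $\rho_g$ are isomorphic on the decomposition group, for then their traces agree on $G_1$. The local representation of $f$ is crystalline. The filtered $\varphi$-module of its dual has filtration jumps $0$ and $k-1$, and $\varphi$ has characteristic polynomial
\[
X^2-a_f(2)X+2^{k-1};
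\]
see \cite{saito}. Since $a_f(2)$ is not a unit, both roots have valuation strictly between $0$ and $k-1$. By weak admissibility, the line $\mathrm{Fil}^{k-1}$ is not stable under $\varphi$. If $v$ spans this line, then $v,\varphi v$ is a basis in which both $\varphi$ and the filtration depend only on $k$ and $a_f(2)$. The filtered modules of $f$ and $g$ are thus isomorphic, and so are the crystalline representations.
\end{proof}

\section{Applications to periods of newforms}\label{section_periods}

\subsection{Conjugation and Euler products}

For $\sigma\in\Aut(\C)$, the series $f^\sigma$ is a newform of the same weight and level as $f$. Shimura's period relations \cite[Theorem~1]{shimura}, together with \eqref{equation_period}, give the following statement.

\begin{lemma}\label{lemma_shimura}
Let $\chi$ be the trivial character or a primitive quadratic character. If $n\equiv n'\pmod2$ and $r_{n'}(f_\chi)\ne0$, then $r_n(f_\chi)/r_{n'}(f_\chi)\in K_f$, and
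\[
\sigma\left(\frac{r_n(f_\chi)}{r_{n'}(f_\chi)}\right)=\frac{r_n((f^\sigma)_\chi)}{r_{n'}((f^\sigma)_\chi)}\qquad(\sigma\in\Aut(\C)).
\]
\end{lemma}

We use this in two ways. First, an equality between period ratios of $f$ and $g$ implies the same equality for $f^\sigma$ and $g^\sigma$. Second, ratios that distinguish $f$ from its other conjugates generate $K_f$, because an automorphism fixing them must fix $f$.

Write $\lambda_f(x)=a_f(x)x^{-(k-1)/2}$. These numbers are real. By Deligne's bound \cite{deligne} and the Atkin--Lehner description at primes dividing the level, $|\lambda_f(x)|\le\tau(x)$, where $\tau$ is the divisor function. For an index $n$, put $t=n-(k-3)/2$. If $t>1$, then
\begin{equation}\label{equation_series}
L(f,n+1)=\sum_{x\ge1}\lambda_f(x)x^{-t},
\end{equation}
and the Euler product shows that this value is positive. The same holds for $f_\chi$ when $\chi$ is real. Its logarithm is
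\[
\log L(f_\chi,n+1)=\sum_{x\ge2}\chi(x)b_f(x)x^{-t},\qquad |b_f(x)|\le2,
\]
where $b_f$ is supported on prime powers. If $p$ does not divide the level and $\lambda_f(p)=2\cos\vartheta$, then $b_f(p^j)=(2/j)\cos j\vartheta$. The derivative of this expression with respect to $\lambda_f(p)$ is $\sin j\vartheta/\sin\vartheta$. For two newforms of levels prime to $p$, we obtain
\begin{equation}\label{equation_lipschitz}
b_f(p)-b_g(p)=\lambda_f(p)-\lambda_g(p),\qquad
|b_f(p^j)-b_g(p^j)|\le j\,|\lambda_f(p)-\lambda_g(p)|.
\end{equation}

\subsection{A rank inequality independent of the level}

\begin{theorem}\label{theorem_transfer}
Let $M,q\ge1$ be integers, let $0<\varepsilon<1/2$, and put $m=\lceil2M^{1+q/(2\varepsilon)}\rceil$. There is $k_0=k_0(M,q,\varepsilon)$ with the following property. Let $k\ge k_0$, and let $n_1<\cdots<n_m$ be indices of the same parity in $[(\frac12+\varepsilon)k,\,k-2]$. For any newforms $f_1,\ldots,f_h$ of weight $k$ and arbitrary levels, with $h\le q$,
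\[
\rank\bigl(r_{n_j}(f_i)\bigr)_{i\le h,\ j\le m}\ \ge\ \rank\bigl(a_{f_i}(\nu)\bigr)_{i\le h,\ \nu\le M}.
\]
\end{theorem}

\begin{proof}
Put $t_j=n_j-(k-3)/2$. Then $t_1\ge\varepsilon k$, and we may assume $t_1\ge2$. For $\nu\le M$, take the numbers $c_{\nu,j}$ from Proposition~\ref{proposition_extract} and define
\[
\ell_\nu(f)=\sum_{j=1}^mc_{\nu,j}L(f,n_j+1).
\]
Distinct integers $\mu,\nu\in[1,m]$ satisfy $|\log(\nu/\mu)|\ge1/m$. By \eqref{equation_extract}, \eqref{equation_tail}, and \eqref{equation_series}, every newform $f$ of weight $k$ satisfies
\begin{equation}\label{equation_approximation}
\begin{aligned}
|\ell_\nu(f)-\lambda_f(\nu)|
&\le\left(\frac Mm\right)^{t_1}\sum_{x>m}\tau(x)\left(\frac mx\right)^2(m\log x)^{m-1}\\
&\le C_m\,2^{-\varepsilon k}M^{-qk/2},
\end{aligned}
\end{equation}
where $C_m$ is the value of the convergent sum.

Let $s$ be the rank of the coefficient matrix. After renumbering the forms, choose $\nu_1,\ldots,\nu_s\le M$ such that
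\[
D=\det\bigl(a_{f_i}(\nu_l)\bigr)_{i,l\le s}\ne0.
\]
Since $D$ is an algebraic integer, some $\sigma\in\Aut(\C)$ satisfies $|\sigma(D)|\ge1$. Therefore
\[
\left|\det\bigl(\lambda_{f_i^\sigma}(\nu_l)\bigr)_{i,l\le s}\right|\ge M^{-qk/2}.
\]
The entries of this determinant have absolute value at most $M$. Changing each of them by at most $\eta\le1$ changes the determinant by at most $q!\,q(M+1)^{q-1}\eta$. By \eqref{equation_approximation},
\[
\det\bigl(\ell_{\nu_l}(f_i^\sigma)\bigr)_{i,l\le s}\ne0
\qquad\text{as soon as}\qquad
2^{\varepsilon k}>q!\,q(M+1)^{q-1}C_m.
\]
This condition depends only on $M,q,\varepsilon$. Each $\ell_\nu$ is a linear combination of the $r_{n_j}$, so the matrix $(r_{n_j}(f_i^\sigma))$ has rank at least $s$. Divide each row by its first entry. By Lemma~\ref{lemma_shimura}, the resulting matrix is the image under $\sigma$ of $(r_{n_j}(f_i)/r_{n_1}(f_i))$. The latter matrix thus has rank at least $s$ as well.
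\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_level}]
By the Chebotarev density theorem, choose a set $\mathcal P$ as in Proposition~\ref{proposition_primes}, and let $M$ be its largest element. Choose $m$ at least as large as both integers $m$ and $k_0$ of Theorem~\ref{theorem_transfer}. The existence of $m$ distinct indices then forces $k\ge k_0$. The coefficient matrix of any set of at most $q$ newforms of levels dividing $N$ has independent rows. Theorem~\ref{theorem_transfer}, applied to a subset of the indices, proves (1).

Since $q\ge2$, part (1) shows that the ratios $\xi_j=r_{n_j}(f)/r_{n_1}(f)$ distinguish $f$ from its other conjugates. This proves (2). For (3), apply (1) to $\min\{[K_f:\Q],q\}$ distinct conjugates $f^{\sigma_i}$. The matrix $(\sigma_i(\xi_j))$ has independent rows. Every rational relation among the $\xi_j$ is a relation among its columns, so its rank is at most $\dim_{\Q}\Span_{\Q}\{\xi_j\}$.
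\end{proof}

\begin{remark}
At level one we may take $M=2^{q-1}$. Indeed, $a_f(2^j)$ is a monic polynomial of degree $j$ in $a_f(2)$, with coefficients depending only on $k$. Lemma~\ref{lemma_two} and the Vandermonde determinant then give the required independence.
\end{remark}

\subsection{Three periods}

To reduce the number of periods to three, we work with the logarithm of the Euler product. Interpolation removes the constant term and the term at $3$. The term at $4$ is controlled by the term at $2$, so the error begins at $5$. The argument succeeds because $5>2^2$.

\begin{proposition}\label{proposition_second}
Let $f$ and $g$ be newforms of arbitrary odd levels and the same weight $k\ge800$. Let $n_1<n_2<n_3$ be indices of the same parity in $[8k/9-2,\,k-2]$. If the vectors $(r_{n_j}(f))_j$ and $(r_{n_j}(g))_j$ are proportional, then $a_f(2)=a_g(2)$.
\end{proposition}

\begin{proof}
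Put $t_j=n_j-(k-3)/2$ and $t=t_1$, so that $t\ge7k/18-1/2$. Let $\Delta=\lambda_f(2)-\lambda_g(2)$. By hypothesis, $\log L(f,n_j+1)-\log L(g,n_j+1)$ has a value $c$ independent of $j$. Define $b(1)=-c$ and $b(x)=b_f(x)-b_g(x)$ for $x\ge2$. Then $\sum_{x\ge1}b(x)x^{-t_j}=0$ for $j=1,2,3$. Proposition~\ref{proposition_extract}, with $m=3$ and $\nu=2$, gives
\[
\Delta=-\sum_{x\ge4}b(x)\Phi_2(x),\qquad
|\Phi_2(x)|\le\left(\frac2x\right)^t\frac{\log x\,\log(x/3)}{\log2\,\log(3/2)}\le2x\left(\frac2x\right)^t.
\]
For the last inequality we used $(\log x)^2\le0.55x$ and $\log2\,\log(3/2)>0.28$.

By \eqref{equation_lipschitz}, the term $x=4$ has absolute value at most $16\cdot2^{-t}|\Delta|\le|\Delta|/2$. Since $|b(x)|\le4$ for $x\ge2$, and $t\ge3$, the remaining terms contribute at most
\[
8\left(\frac25\right)^t\sum_{x\ge5}x\left(\frac5x\right)^3\le250\left(\frac25\right)^t.
\]
Hence $|\Delta|\le500(2/5)^t$, and
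\[
|a_f(2)-a_g(2)|\le500\cdot2^{(k-1)/2}\left(\frac25\right)^{7k/18-1/2}
=250\sqrt5\left(\frac{2^{16}}{5^7}\right)^{k/18}<560\cdot(0.84)^{44}<1.
\]
By Lemma~\ref{lemma_shimura}, the hypothesis also holds for every pair $f^\sigma,g^\sigma$. All conjugates of the algebraic integer $a_f(2)-a_g(2)$ therefore have absolute value less than one, and it must vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_three}]
We have $k\ge12$, so $n_j<(k-3)/2$. The mirror indices $k-2-n_j$ lie in the range of \eqref{equation_series}, and \eqref{equation_reflection} shows that the periods are nonzero. By Lemma~\ref{lemma_shimura}, it remains to prove that they determine the form.

If $k\ge800$, apply Proposition~\ref{proposition_second} to the mirror indices. It gives $a_f(2)=a_g(2)$, and Lemma~\ref{lemma_two} gives $f=g$.

Suppose that $k<800$. We may assume $d=\dim S_k(\SL_2(\Z))\ge2$, so that $k\ge24$. Farmer and James \cite{farmerjames} verified for $k\le2000$ that the characteristic polynomial of $T_2$ is irreducible with Galois group $S_d$. Thus the newforms of weight $k$ are all conjugate, and the only proper subfield of $K_f$ is $\Q$. If $\xi=r_{n_2}(f)/r_{n_1}(f)$ were rational, the functional $r_{n_2}-\xi r_{n_1}$ would vanish on all conjugates of $f$, hence on $S_k(\SL_2(\Z))$. But any set of at most $d$ periods $r_n$ with $n+1<k/2$ is linearly independent \cite[Theorem~1.1]{wang}; see also \cite{lam}. So $\xi$ generates $K_f$, and its conjugates, which are the corresponding ratios for the $d$ newforms, are distinct.
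\end{proof}

\subsection{One twisted ratio}

A character can remove the unwanted Euler factors, so that no interpolation is needed.

\begin{lemma}\label{lemma_gap}
Let $f$ and $g$ be newforms of the same weight $k\ge8$, put $t=(k-5)/2$, and let $\chi$ be a primitive quadratic character with $R_\chi(f)=R_\chi(g)$. Let $p$ be a prime dividing neither level, with $\chi(p)\ne0$, and let $Q>p$ be an integer. Suppose that $f_\chi$ and $g_\chi$ have the same Euler factor at every prime $\ell<Q$ other than $p$. Then every conjugate $z$ of $a_f(p)-a_g(p)$ satisfies
\begin{equation}\label{equation_gap}
|z|\,p^{-2t-2}\Bigl(1-p^{-2}-\sum_{j\ge2}jp^{-(j-1)t}\Bigr)\le4Q^{-t}\left(1+\frac Q{t-1}\right).
\end{equation}
\end{lemma}

\begin{proof}
The hypotheses are preserved by conjugation, so we may take $z=a_f(p)-a_g(p)$. Taking logarithms of the ratios of $L$-values in \eqref{equation_ratio} gives
\[
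\sum_{x\ge2}\chi(x)\bigl(b_f(x)-b_g(x)\bigr)(1-x^{-2})x^{-t}=0.
\]
We have $\lambda_f(p)-\lambda_g(p)=zp^{-t-2}$. By \eqref{equation_lipschitz}, the sum over powers of $p$ has absolute value at least the left side of \eqref{equation_gap}. Powers of the other primes below $Q$ contribute nothing. The remaining terms contribute at most $4\sum_{x\ge Q}x^{-t}$, which is bounded by the right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_twist}]
In both parts, generation of $K_f$ follows from injectivity and Lemma~\ref{lemma_shimura}.

For (1), let $F$ be the field of Proposition~\ref{proposition_primes} with $q=2$. By the Chebotarev density theorem, choose primes $p_1,\ldots,p_h$ not dividing $2N$, whose Frobenius classes cover $\Gal(F/\Q)$, with
\[
p_1>1000,\qquad p_{i+1}>p_i^{12}\quad(1\le i<h).
\]
Let $\mathcal P=\{p_1,\ldots,p_h\}$, and let $\mathcal S$ consist of all other primes below $p_h^{12}$. Let $\chi$ be as in the statement, and suppose $R_\chi(f)=R_\chi(g)$, where $f$ and $g$ have weights $8\le k\le k'$. Put $t=(k-5)/2\ge3/2$.

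We first show that $k=k'$. Since $\chi$ vanishes at all primes below $p_1$,
\[
\left|\log\frac{L(f_\chi,k-3)}{L(f_\chi,k-1)}\right|\le2\sum_{x\ge p_1}x^{-t}\le6p_1^{-(k-7)/2}.
\]
The corresponding logarithm for $g$ satisfies the same bound. If $k'\ge k+2$, then \eqref{equation_ratio} gives
\[
\frac4k\le\log\frac{(k'-2)(k'-3)}{(k-2)(k-3)}\le12p_1^{-(k-7)/2}.
\]
This is impossible, because $1000^{(k-7)/2}>3k$ for $k\ge8$.

Now suppose that $k=k'$ and $f\ne g$. By Proposition~\ref{proposition_primes}, there is a smallest $p\in\mathcal P$ with $a_f(p)\ne a_g(p)$. Lemma~\ref{lemma_gap} applies with $Q=p^{12}$, and we may choose the conjugate $z$ with $|z|\ge1$. The factor in parentheses on the left of \eqref{equation_gap} exceeds $1/2$, and the right side is at most $12Q^{1-t}$. Hence $p^{10t-14}\le24$. Since $10t-14\ge1$ and $p>1000$, this is a contradiction.

For (2), we may assume $k\ge24$, since in smaller weight there is at most one newform. Apply Lemma~\ref{lemma_gap} with $p=2$ and $Q=5$; the Euler factors at $3$ are both trivial. Here $t\ge19/2$. The factor in parentheses on the left of \eqref{equation_gap} exceeds $0.7$, and the right side is less than $7\cdot5^{-t}$. Every conjugate $z$ of $a_f(2)-a_g(2)$ therefore satisfies
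\[
|z|\le40(4/5)^t<5.
\]
By \eqref{equation_hatada}, $(a_f(2)-a_g(2))/8$ is an algebraic integer. All its conjugates have absolute value less than one, so it vanishes. Lemma~\ref{lemma_two} now gives $f=g$.
\end{proof}

\subsection{Conclusions}

Table~\ref{table_comparison} compares the numbers of critical values whose ratios are known to generate $K_f$.

\begin{table}[!htbp]
\caption{Critical values generating the coefficient field.}
\label{table_comparison}
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\hline
Result & Level & Values & Number used\\ \hline
Wang \cite{wang} & $N$ & untwisted periods & more than $d+\delta-e/2$\\
Jin \cite{jin} & $1$ & central values of fixed twists & $3$\\
Theorem~\ref{theorem_three} & $1$ & untwisted periods & $3$\\
Theorem~\ref{theorem_level} & $N$ & untwisted periods & bounded independently of $k$\\
Theorem~\ref{theorem_twist} & $N$ & periods of one fixed twist, $k\ge8$ & $2$\\ \hline
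\end{tabular}
\end{table}

With only two untwisted periods, the term at $3$ cannot be removed. For the indices $0$ and $2$ at level one, the method then bounds the conjugates of $a_f(2)-a_g(2)$ by $O((4/3)^{k/2})$, which does not force vanishing. Whether $r_2(f)/r_0(f)$ generates $K_f$ for every newform of level one remains open.

\end{document}
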